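\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,float}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ftab}{\phantom{0000}}
\DeclareMathOperator{\poly}{poly}

\title{Spherical Discrepancy to Second Order and the Thinnest Coverings of the Sphere by Arbitrary Caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
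\maketitle

\begin{abstract}
Given $m$ unit vectors $v_1,\dots,v_m$ in $\R^n$, the \textsc{Spherical Discrepancy} problem asks for a unit vector $x$ with $\max_i\ip{v_i}{x}$ small. We give a deterministic polynomial-time algorithm whose worst-case guarantee is optimal to second order, with no upper limit on $m$. This proves a conjecture of Jones and McPartlon. Geometrically, the algorithm finds a point missed by any family of equal caps whose total volume is at most a small constant times $n$. It also handles caps of different sizes, and for these it is asymptotically optimal, including the constant. Writing $L=\ln\frac mn$, we show that the least total volume of $m$ caps, each smaller than a hemisphere, that cover the sphere is
\[
\frac{n}{2L}\bigl(\ln L+O(\ln\ln L)\bigr)+O(1),
\]
and the algorithm finds an uncovered point below this threshold.
\end{abstract}

\section{Introduction}

An instance of \textsc{Spherical Discrepancy} is a list of vectors $v_1,\dots,v_m$ on the unit sphere $S^{n-1}\subset\R^n$, and its value is
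\[
\min_{x\in S^{n-1}}\max_i\ip{v_i}{x}.
\]
The problem has a geometric reading. The \emph{cap} with pole $v$ and radius $\theta$ is the set $\{x\in S^{n-1}:\ip vx\ge\cos\theta\}$. Throughout this paper $0<\theta<\pi/2$, and volumes are normalized so that the sphere has volume $1$. The \emph{density} of a family of caps is the sum of their volumes. A vector $x$ of value less than $\cos\theta$ is the same thing as a point missed by the caps of radius $\theta$ around the $v_i$. So a guarantee for an algorithm is also a lower bound on the density of coverings, and it comes with an efficient way of locating a hole.

Jones and McPartlon~\cite{JM20} developed this connection for caps that are equal and have volume at least $2^{-o(\sqrt n)}$. We strengthen their algorithmic guarantee to the form they conjectured, and we remove both restrictions on the caps. Once the caps may have different sizes, we are able to determine the density of the thinnest covering asymptotically.

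We write
\[
L=\ln\frac mn,\qquad L'=\min\{L,n\}.
\]

\subsection{Prior Work on \textsc{Spherical Discrepancy}}

A random unit vector has value $O(\sqrt{\ln m/n})$. As in Spencer's theorem for boolean discrepancy~\cite{Spe85}, $\ln m$ can be replaced by $L$: for $m\ge 2n$ every instance has value $O(\sqrt{L/n})$, by the volume estimates of~\cite{BF88,CP88,Glu88}. The main theorem of~\cite{JM20} attains the sharp constant efficiently.

\begin{thm}[\cite{JM20}]\label{thm:jm}
For $m\ge16n$, a deterministic polynomial-time algorithm finds $x\in S^{n-1}$ with $\max_i\ip{v_i}{x}\le\sqrt{2L/n}\,\bigl(1+O(1/L)\bigr)$.
\end{thm}

Their algorithm adapts the multiplicative weights method of Levy, Ramadas and Rothvoss~\cite{LRR17}, which in turn derandomizes the edge walk of Lovett and Meka~\cite{LM15}. They conjectured that an efficient algorithm can achieve
\begin{equation}\label{eq:conj}
\max_i\ip{v_i}{x}\le\sqrt{\frac{2L}{n}}\left(1-\frac{\ln L}{4L}+O\left(\frac1L\right)\right).
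\end{equation}
The correction looks small, but it changes the volume of the corresponding cap by a factor of order $\sqrt L$.

When the $v_i$ are random, the problem is known as the negative spherical perceptron. Montanari, Zhong and Zhou~\cite{MZZ21} analyzed its satisfiability threshold and a linear programming algorithm. Huang, Sellke and Sun~\cite{HSS26} characterized the performance of Lipschitz algorithms. The edge walk on random instances of the binary perceptron is studied in~\cite{LSZ24}. Those results are about typical inputs, while ours hold for every input.

\subsection{Prior Work on Sphere Covering Lower Bounds}

Coxeter, Few and Rogers~\cite{CFR59} proved that coverings of $\R^n$ by equal balls have density $\Omega(n)$. Their argument extends to caps of radius $O(n^{-1/2})$; see~\cite[Chapter 6]{Bor04}, and~\cite{LSS25} for a recent account. At the other end, Ivanov~\cite{Iva26} showed that the cross-polytope gives the best covering by $2n$ equal caps. In between, Jones and McPartlon deduced from Theorem~\ref{thm:jm} that $m\ge 2n$ equal caps of volume at least $2^{-o(\sqrt n)}$ need density $\Omega(n/\sqrt L)$ to cover. The restriction on the volume comes from comparing the sphere with Gaussian space.

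For constructions we rely on the following result of B\"or\"oczky and Wintsche.

\begin{thm}[{\cite[Corollary 1.2]{BW03}}]\label{thm:bw}
There is an absolute constant $C_0$ with the following property. If $d\ge3$ and $\cos^2\theta>\frac1{d+1}$, then $S^d$ can be covered by at most
\[
C_0\,d^{3/2}\,\frac{\cos\theta}{\sin^d\theta}\,\ln(1+d\cos^2\theta)
\]
caps of radius $\theta$.
\end{thm}

These coverings have density $O(d\ln(1+d\cos^2\theta))$.

For coverings by sets of different sizes there are lower bounds on sums of radii, due to Bezdek and Schneider~\cite{BS11} and to Glazyrin~\cite{Gla19}. The density, on the other hand, can be brought arbitrarily close to $1$ by using enough caps, so a nontrivial bound has to depend on $m$. We do not know of earlier work determining this dependence in high dimensions.

\subsection{Our Results and Organization of the Paper}

Our first result improves Theorem~\ref{thm:jm}.

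\begin{restatable}{thm}{discThm}\label{thm:disc}
There is an absolute constant $C$ with the following property. Given $v_1,\dots,v_m\in S^{n-1}$, where $n\ge4$ and $m\ge16n$, a deterministic algorithm finds in time $\poly(m,n)$ a vector $x\in S^{n-1}$ with
\[
\max_i\ip{v_i}{x}\le\sqrt{1-\exp\left(-\frac{2L-\ln L'+C}{n-1}\right)}.
\]
In particular, $x$ satisfies the conjectured bound~\eqref{eq:conj}.
\end{restatable}

This bound is less than $1$ for every $m$, whereas Theorem~\ref{thm:jm} says nothing once $L\ge n/2$. Both terms $2L$ and $-\ln L'$ are best possible, as a direct consequence of Theorem~\ref{thm:bw}.

\begin{restatable}{proposition}{matchProp}\label{prop:match}
There is an absolute constant $C'$ such that, for $n\ge4$ and all sufficiently large $L$, some instance with $m$ vectors has value at least
\[
\sqrt{1-\exp\left(-\frac{2L-\ln L'-2\ln\ln L'-C'}{n-1}\right)}.
\]
\end{restatable}

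Theorem~\ref{thm:disc} is the equal-radius case of a statement about arbitrary caps. For a cap of radius $\theta_i$, let $\delta_i$ be its volume and put
\[
\Lambda_i=1+n\cot^2\theta_i .
\]
When $\theta_i$ is bounded away from $0$, the number $\Lambda_i$ has the order of $\ln(1/\delta_i)$.

\begin{restatable}{thm}{weightedThm}\label{thm:weighted}
There is an absolute constant $\alpha>0$ with the following property. Given $m$ caps on $S^{n-1}$, $n\ge4$, with
\[
\sum_{i=1}^m\delta_i\cdot\frac{\max_j\Lambda_j}{\Lambda_i}\le\alpha n,
\]
a deterministic algorithm finds in time $\poly(m,n)$ a point of $S^{n-1}$ outside all of them.
\end{restatable}

Thus the algorithm succeeds up to linear density for equal caps of any radius, and more generally whenever the $\Lambda_i$ agree within a constant factor.

Our last theorem assumes nothing about the sizes of the caps. Let $\rho(n,m)$ be the infimum of the densities of coverings of $S^{n-1}$ by at most $m$ caps.

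\begin{restatable}{thm}{arbitraryThm}\label{thm:arbitrary}
There is an absolute constant $L_0$ such that, for all $n\ge8$ and all $m$ with $L\ge L_0$,
\[
\frac{n}{2L}\bigl(\ln L-4\ln\ln L\bigr)-2\;\le\;\rho(n,m)\;\le\;\frac{n}{2L}\bigl(\ln L+3\ln\ln L\bigr)+1 .
\]
Moreover, given at most $m$ caps whose density does not exceed the left-hand side, a deterministic algorithm finds in time $\poly(m,n)$ a point of $S^{n-1}$ outside all of them.
\end{restatable}

Consequently
\[
\rho(n,m)\sim\frac{n\ln L}{2L}\qquad\text{whenever } L\to\infty\text{ and }L=o(n\ln n).
\]
For example, the thinnest covering by $e^{\sqrt n}$ caps has density $(\frac14+o(1))\sqrt n\ln n$, and the thinnest covering by $e^n$ caps has density $(\frac12+o(1))\ln n$. The order of $\rho$ is now known for every $m\ge n+1$. For $L\ge L_0$ it is $1+\frac{n\ln L}{L}$, because $\rho\ge1$. For $L<L_0$ it is $n$, by monotonicity in $m$ and the covering given by a regular simplex.

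For equal caps, a factor of order $\ln(1+n\cos^2\theta)$ still separates Theorem~\ref{thm:weighted} from Theorem~\ref{thm:bw}. We do not close this gap.

Section~\ref{sec:walk} presents the algorithm. Section~\ref{sec:covering} derives the results above, together with a deterministic construction of spherical codes. Section~\ref{sec:questions} lists what remains open.

All implied constants are absolute. Running times refer to the real RAM, with unit cost for arithmetic, comparisons, square roots, $\exp$ and $\ln$.

\section{A Deterministic Edge Walk for \textsc{Spherical Discrepancy}}\label{sec:walk}

For $d\ge2$ and $0\le c<1$, let $V_d(c)$ be the normalized volume of $\{x\in S^d:x_1\ge c\}$. Whenever a threshold is called $c$ or $c_i$, we write $s=\sqrt{1-c^2}$ or $s_i=\sqrt{1-c_i^2}$. For $d\ge3$ define
\[
p_d(c)=2V_{d-1}(c)\min\{1,2s\}.
\]
Note that $p_d(0)=1$. The goal of this section is the following theorem, from which all our lower bounds follow.

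\begin{thm}\label{thm:walk}
Let $0\le k\le n-4$ be an integer, let $d=n-1-k$, and let $0<\eps\le\kappa\le\frac14$. Suppose we are given $v_1,\dots,v_m\in S^{n-1}$, thresholds $c_i\in\{0\}\cup[\eps,1)$, and a partition $[m]=A\cup B$ with $c_i>0$ for $i\in B$, such that
\begin{equation}\label{eq:budget}
\frac1{k+1}\sum_{i\in A}p_d(c_i)+\frac{2}{\kappa d(d-1)}\sum_{i\in B}p_d(c_i)\frac{s_i^2}{c_i^2}\le1-\eps .
\end{equation}
Then a deterministic algorithm finds in time $\poly(m,n,1/\eps)$ a vector $x\in\R^n$ with
\[
\norm x^2\ge1-2\kappa\qquad\text{and}\qquad\ip{v_i}{x}\le(1+\eps)c_i\quad\text{for all }i.
\]
\end{thm}

The algorithm grows $x$ from the origin while a clock $t$ runs from $0$ to nearly $1$. As in~\cite{JM20,LRR17}, each step is orthogonal to $x$. As in the edge walk of~\cite{LM15}, a constraint that reaches its threshold is \emph{frozen}, and all later steps are orthogonal to it. The steps are chosen by the method of conditional expectations, which was applied to discrepancy walks in~\cite{BS13}. Two further ingredients give the sharper bounds.

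The first is the potential function. Exponential weights certify a Chernoff bound, which overestimates the volume of a cap by a factor of order $\sqrt{L'}$. We use instead the tail probability of a one-dimensional diffusion that dominates $\ip{v_i}{x}$, doubled as in the reflection principle. Potentials that solve a backward heat equation are familiar from prediction with expert advice~\cite{KKW20}. The diffusion we need here is a squared Bessel process.

The second is the way frozen constraints are paid for. We set aside $k$ dimensions for the constraints in $A$. A frozen constraint in $B$ instead slows the growth of $\norm x^2$ for the rest of the walk. A small cap tends to freeze only just before the end, so it costs very little.

\subsection{The Potential Function}

We need two propositions, both proved in Appendix~\ref{app}. The first collects standard estimates for caps.

\begin{restatable}{proposition}{capProp}\label{prop:cap}
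Let $d\ge2$ and $0\le c<1$.
\begin{enumerate}[(a)]
\item $V_d(c)/s^d$ is nonincreasing in $c$. In particular $V_d(c)\le s^d/2$.
\item $V_d(c)\ge\frac12-c\sqrt{d/2\pi}$, and if $c>0$ then $V_d(c)\le s^d/(c\sqrt{2\pi d})$.
\item If $d\le n-1$ and $0\le\beta<1$, then
\[
V_d\bigl((1-\beta)c\bigr)\le\frac nd\cdot\frac{e^{\beta nc^2/s^2}}{1-\beta}\cdot\frac{V_{n-1}(c)}{s^{n-1-d}} .
\]
\end{enumerate}
\end{restatable}

The second concerns the noncentral chi-square distribution. Fix $d\ge3$, put $\nu=d/2$, and let $g$ be a standard Gaussian vector in $\R^d$. For $\mu\ge0$ define
\[
F(\mu,\xi)=\Pr\left[\tfrac12\norm{\sqrt{2\mu}\,e_1+g}^2\le\xi\right].
\]
Part (c) below is a form of the mean--median--mode inequality of Sen~\cite{Sen89}.

\begin{restatable}{proposition}{chiProp}\label{prop:chi}
For $\mu\ge0$ and $\xi>0$:
\begin{enumerate}[(a)]
\item $|\partial_\mu^jF|\le2^j$ for all $j\ge0$;
\item $(\nu+\mu)F_\mu+\xi F_\xi+\mu F_{\mu\mu}=0$;
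\item $F_{\mu\mu}\ge0$ if $\xi\le\mu+\nu$, and $F\ge\frac12$ if $\xi\ge\mu+\nu$.
\end{enumerate}
\end{restatable}

For $0<c<1$ define the affine function
\[
D_c(y,t)=1-2cy+c^2t .
\]
Its role is explained by the following inequality. If $v$ is a unit vector and $\norm x^2\le t$, then
\begin{equation}\label{eq:D}
\norm{v-cx}^2\le D_c(\ip vx,t).
\end{equation}
For a \emph{horizon} $0<T\le1$, define
\[
h_{c,T}(y,t)=2F(\mu,\xi),\qquad
\mu=\frac{d\,D_c(y,t)}{2c^2(T-t)},\qquad
\xi=\frac{d\,D_c(c,T)}{2c^2(T-t)},
\]
on the convex region where $|y|\le1$, $0\le t<T$ and $D_c(y,t)\ge0$. This function is nonnegative, and it vanishes identically if $D_c(c,T)\le0$.

\begin{lem}\label{lem:h}
On this region, $h=h_{c,T}$ has the following properties.
\begin{enumerate}[(i)]
\item $h_t+\frac{D_c(y,t)}{2d}h_{yy}=0$.
\item $h_{yy}\ge0$ if $y\le c$, and $h\ge1$ if $y\ge c$.
\item Every partial derivative of $h$ of order at most $3$ is $O\bigl((\frac{d}{c(T-t)})^6\bigr)$ in absolute value.
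\end{enumerate}
\end{lem}

\begin{proof}
Write $u=T-t$. A direct computation gives
\[
\xi-\mu=\nu+\frac{d(y-c)}{cu}.
\]
In particular $\xi>0$ whenever $y\ge c$. If $\xi\le0$, then $h\equiv0$ and there is nothing more to prove, so assume $\xi>0$. We have $\xi_y=0$, $\mu_y=-\frac d{cu}$, $\mu_t=\frac{\nu+\mu}u$ and $\xi_t=\frac\xi u$. Hence
\[
h_t=\frac2u\bigl((\nu+\mu)F_\mu+\xi F_\xi\bigr),\qquad
\frac{D_c}{2d}h_{yy}=\frac{2\mu}{u}F_{\mu\mu}.
\]
Now (i) is Proposition~\ref{prop:chi}(b), and (ii) is Proposition~\ref{prop:chi}(c).

By Proposition~\ref{prop:chi}(a), $|\partial_y^jh|\le2(\frac{2d}{cu})^j$. Using (i), we can trade each $t$-derivative for at most two $y$-derivatives. The coefficients that arise are bounded, because $D_c$ is affine with bounded coefficients and $0\le D_c\le4$. This gives (iii).
\end{proof}

The next lemma shows that the initial value of $h$ is governed by the true volume of a cap.

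\begin{lem}\label{lem:start}
$h_{c,T}(0,0)\le p_d(c)\exp\left(-(1-T)\dfrac{(d-1)c^2}{2s^2}\right)$.
\end{lem}

\begin{proof}
We may assume that $D_c(c,T)=s^2-c^2(1-T)$ is positive. Call it $r^2$, and let $b=\sqrt{1-r^2}$, so that $r\le s$ and $b\ge c$. With $\sigma=c\sqrt{T/d}$, the definition of $h$ reads
\[
h_{c,T}(0,0)=2\Pr\bigl[\norm{e_1+\sigma g}\le r\bigr].
\]
Write $\sigma g=-be^{z}w$, where $z$ is real and $w$ is uniform on $S^{d-1}$ and independent of $z$. The event above is then $w_1\ge b\cosh z$. We have $b\cosh z\ge c$ and
\[
1-b^2\cosh^2z=r^2-b^2\sinh^2z\le r^2e^{-b^2z^2/r^2}.
\]
So Proposition~\ref{prop:cap}(a), applied for each fixed $z$, gives
\[
h_{c,T}(0,0)\le2V_{d-1}(c)\left(\frac rs\right)^{d-1}\mathbb E\exp\left(-\frac{(d-1)b^2z^2}{2r^2}\right).
\]
Up to an additive constant, $z$ is half the logarithm of a Gamma variable of shape $\nu$. Its density is therefore at most $2\nu^\nu e^{-\nu}/\Gamma(\nu)$, which is at most $\sqrt{d/\pi}$ by Stirling's formula. The expectation is thus at most
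\[
\min\left\{1,\sqrt{\frac{2d}{d-1}}\cdot\frac rb\right\}\le\min\left\{1,\frac{\sqrt3\,s}{c}\right\}\le\min\{1,2s\},
\]
where the last step holds because $s<\frac12$ forces $c>\frac{\sqrt3}2$. Finally, $(r/s)^2=1-(1-T)c^2/s^2\le e^{-(1-T)c^2/s^2}$.
\end{proof}

\subsection{The Algorithm}

The parameters are as follows.
\begin{itemize}
\item $\eta=1/\lceil2/\eps\rceil$ is the spacing of the set of horizons $\mathcal T=\{\eta,2\eta,\dots,1-\eta\}$.
\item $t_*=1-2\eta$ is the time at which the walk stops.
\item $\gamma=\eta/M$ is the time step, where $M$ is the least integer for which $\sqrt\gamma\le\eps^{14}/(C_1mn^6)$, and $C_1$ is a large absolute constant.
\end{itemize}
Constraint $i$ is given the potential
\[
\psi_i(y,t)=
\begin{cases}
\dfrac1{k+1} & \text{if } i\in A,\ c_i=0,\\[2ex]
\dfrac{h_{c_i,1}(y,t)}{k+1} & \text{if } i\in A,\ c_i>0,\\[2ex]
\dfrac{\eta}{\kappa d}\displaystyle\sum_{T\in\mathcal T,\ T\ge t+\eta}h_{c_i,T}(y,t) & \text{if } i\in B.
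\end{cases}
\]
The walk is described in Algorithm~\ref{alg:walk}, where $I$ is the set of frozen constraints.

\begin{algorithm}[H]
\caption{Deterministic edge walk}\label{alg:walk}
\textbf{Input:} the data of Theorem~\ref{thm:walk}\\
$x\gets0$, \quad $I\gets\{i:c_i=0\}$\\
\textbf{for} $t=0,\gamma,\dots,t_*-\gamma$:\\
\ftab $E\gets\bigl(\{x\}\cup\{v_i:i\in I\}\bigr)^\perp$, \quad $q\gets\min\{d,\dim E\}$\\
\ftab $u_1,\dots,u_q\gets$ any orthonormal vectors in $E$\\
\ftab $X\gets\{x\pm\sqrt{\gamma q/d}\,u_j:1\le j\le q\}$, \ or $X\gets\{x\}$ if $q=0$\\
\ftab $x\gets$ a point $x'\in X$ minimizing $\sum_{i\notin I}\psi_i(\ip{v_i}{x'},t+\gamma)$\\
\ftab $I\gets I\cup\{i:\ip{v_i}{x}\ge c_i\}$\\
\textbf{return} $x$
\end{algorithm}

Let $x^{(t)}$ be the position at time $t$. Every step is orthogonal to $x^{(t)}$, so
\begin{equation}\label{eq:norm}
\norm{x^{(t+\gamma)}}^2=\norm{x^{(t)}}^2+\frac{\gamma q}{d}.
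\end{equation}
Hence $\norm{x^{(t)}}^2\le t$. By~\eqref{eq:D}, the functions $h$ are only evaluated in the region where they were defined.

\subsection{Runtime Analysis}

There are at most $1/\gamma=\poly(m,n,1/\eps)$ iterations. Each consists of a Gram--Schmidt computation and $O(mn/\eps)$ evaluations of $F$. Since $c_i\ge\eps$ and $T-t\ge\eta$ in every evaluation, the arguments satisfy $\mu,\xi=O(n/\eps^3)$.

It is enough to compute each value of $F$ within $\gamma^{3/2}$. In the notation of Appendix~\ref{app}, $F=\sum_{l\ge0}f_l$ is a double series with Poisson-type weights, and truncating both indices at $O(\mu+\xi+\ln(1/\gamma))$ gives this accuracy. The total time is therefore $\poly(m,n,1/\eps)$.

\subsection{Bounding the Inner Products and the Norm}

Let $\tau_i$ be the first time at which $\ip{v_i}{x^{(t)}}\ge c_i$, with $\tau_i=\infty$ if there is none. The total potential is
\[
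\Phi(t)=\sum_{i=1}^m\psi_i\left(\ip{v_i}{x^{(t)}},\min\{t,\tau_i\}\right).
\]
The term of a frozen constraint never changes.

\begin{lem}\label{lem:phi0}
$\Phi(0)\le1-\eps$.
\end{lem}

\begin{proof}
For $i\in A$ we have $\psi_i(0,0)\le p_d(c_i)/(k+1)$, by Lemma~\ref{lem:start} if $c_i>0$ and by definition otherwise. For every $\lambda>0$,
\[
\eta\sum_{T\in\mathcal T}e^{-(1-T)\lambda}\le\int_0^\infty e^{-u\lambda}\,du=\frac1\lambda .
\]
So for $i\in B$, Lemma~\ref{lem:start} gives $\psi_i(0,0)\le\frac{p_d(c_i)}{\kappa d}\cdot\frac{2s_i^2}{(d-1)c_i^2}$. Now sum over $i$ and use~\eqref{eq:budget}.
\end{proof}

\begin{lem}\label{lem:phi}
$\Phi(t_*)<1$.
\end{lem}

\begin{proof}
Consider the step at time $t$, and let $x'$ be uniformly random in $X$. Fix $i\notin I$, and put $y=\ip{v_i}{x}$ and $z=\ip{v_i}{x'-x}$. Then $y<c_i$, $\mathbb Ez=0$ and $|z|\le\sqrt\gamma$. The $u_j$ are orthonormal and orthogonal to $x$, so by~\eqref{eq:D},
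\[
\mathbb Ez^2=\frac\gamma d\sum_{j=1}^q\ip{v_i-c_ix}{u_j}^2\le\frac\gamma d\,D_{c_i}(y,t).
\]
Let $h=h_{c_i,T}$ be a function that occurs in $\psi_i(\cdot,t+\gamma)$, so that $T\ge t+\gamma+\eta$. By Lemma~\ref{lem:h}(iii), its derivatives of order at most $3$ are $O(n^6\eps^{-12})$ on the segment from $(y,t)$ to $(y+z,t+\gamma)$. Taylor's theorem gives
\[
\mathbb E\,h(y+z,t+\gamma)=h(y,t)+\gamma h_t(y,t)+\tfrac12h_{yy}(y,t)\,\mathbb Ez^2+O(n^6\eps^{-12}\gamma^{3/2}).
\]
Since $y<c_i$, we have $h_{yy}(y,t)\ge0$. By the bound on $\mathbb Ez^2$ and Lemma~\ref{lem:h}(i), the two middle terms have a nonpositive sum.

Horizons that occur in $\psi_i(\cdot,t)$ but not in $\psi_i(\cdot,t+\gamma)$ only help, because $h\ge0$. The coefficients of the functions $h$ in $\psi_i$ add up to at most $1/\eps$. The algorithm picks a point that does at least as well as the average, up to the numerical error $O(m\gamma^{3/2}/\eps)$. Therefore
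\[
\Phi(t+\gamma)\le\Phi(t)+O(mn^6\eps^{-13}\gamma^{3/2}).
\]
Over at most $1/\gamma$ steps the errors add up to $O(mn^6\eps^{-13}\sqrt\gamma)$. This is less than $\eps$ if $C_1$ is large, and Lemma~\ref{lem:phi0} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
If $c_i=0$, then $\ip{v_i}{x}=0$ throughout. Any other constraint is frozen as soon as it reaches $c_i$, so it overshoots by at most $\sqrt\gamma\le\eps^2\le\eps c_i$. This proves the bound on the inner products.

Let $I$ be the final frozen set. By Lemma~\ref{lem:h}(ii), each $i\in I\cap A$ contributes at least $\frac1{k+1}$ to $\Phi(t_*)$. Each $i\in I\cap B$ contributes at least
\[
\frac\eta{\kappa d}\cdot\#\{T\in\mathcal T:T\ge\tau_i+\eta\}\ge\frac{t_*-\tau_i}{\kappa d}.
\]
All terms of $\Phi$ are nonnegative, so Lemma~\ref{lem:phi} yields
\[
|I\cap A|\le k\qquad\text{and}\qquad\sum_{i\in I\cap B}(t_*-\tau_i)<\kappa d .
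\]
By the first inequality, the step at time $t$ has $q\ge d-\#\{i\in B:\tau_i\le t\}$. Summing~\eqref{eq:norm} over the steps and using the second inequality,
\[
\norm{x^{(t_*)}}^2\ge t_*-\frac1d\sum_{i\in I\cap B}(t_*-\tau_i)\ge1-2\eta-\kappa\ge1-2\kappa.\qedhere
\]
\end{proof}

\section{Lower Bounds for Covering Problems}\label{sec:covering}

In this section the $i$th cap has pole $v_i$, radius $\theta_i$ and volume $\delta_i$, and $c_i=\cos\theta_i$, $s_i=\sin\theta_i$.

\subsection{From the Walk to an Uncovered Point}

The output of the walk is slightly shorter than a unit vector. We make up for this by running it with slightly lower thresholds.

\begin{lem}\label{lem:criterion}
There is an absolute constant $C_2$ with the following property. Let $n\ge4$, let $0\le k\le n/8$ be an integer, and let $\Lambda\ge\max_i\Lambda_i$. Let $[m]=A\cup B$ be a partition with $\Lambda_i\ge2$ for $i\in B$. Put $\zeta_i=\frac{2k}n+\frac2{\sqrt n}+\frac{\Lambda_i}\Lambda$, and suppose that
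\begin{equation}\label{eq:criterion}
\frac2{k+1}\sum_{i\in A}\frac{\delta_ie^{\zeta_i}}{s_i^{k+1}}+\frac{C_2\Lambda}{n}\sum_{i\in B}\frac{\delta_i}{\Lambda_is_i^k}\le1-\frac1{8\Lambda}.
\end{equation}
Then a point outside all the caps can be found deterministically in time $\poly(m,n,\Lambda)$.
\end{lem}

\begin{proof}
Let $d=n-1-k$. The assumptions on $n$ and $k$ give $d\ge3$ and $d-1\ge n/2$. Set
\[
\kappa=\frac1{8\Lambda},\qquad\eps=\frac\kappa n,\qquad\beta=3\kappa,\qquad
c_i'=\begin{cases}(1-\beta)c_i&\text{if }c_i\ge1/n,\\0&\text{otherwise.}\end{cases}
\]
Every nonzero $c_i'$ is at least $\eps$. For $i\in B$ we have $c_i^2\ge\frac1{n+1}$, so $c_i'>0$. We check~\eqref{eq:budget} for the thresholds $c_i'$.

First we claim that for all $i$,
\begin{equation}\label{eq:inflate}
V_{d-1}(c_i')\le\delta_ie^{\zeta_i}s_i^{-k-1}.
\end{equation}
If $c_i\ge1/n$, this follows from Proposition~\ref{prop:cap}(c), because
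\[
\frac n{d-1}\le1+\frac{2(k+2)}n\le e^{2k/n+2/\sqrt n}
\qquad\text{and}\qquad
\frac{e^{\beta n\cot^2\theta_i}}{1-\beta}\le e^{2\beta\Lambda_i}\le e^{\Lambda_i/\Lambda}.
\]
If $c_i<1/n$, the left side of~\eqref{eq:inflate} is $\frac12$, and Proposition~\ref{prop:cap}(b) gives $2\delta_i\ge1-\sqrt{2/(\pi n)}\ge e^{-2/\sqrt n}$. This proves the claim. It shows that the first term of~\eqref{eq:budget} is at most the first term of~\eqref{eq:criterion}.

Now let $i\in B$ and write $s_i'=\sqrt{1-c_i'^2}$. Then $s_i'^2\le s_i^2(1+2\beta\cot^2\theta_i)\le2s_i^2$ and $c_i'\ge c_i/2$. Using~\eqref{eq:inflate} and $\zeta_i\le3$,
\[
p_d(c_i')\le4s_i'V_{d-1}(c_i')=O(\delta_is_i^{-k}),\qquad
\frac{s_i'^2}{c_i'^2}\le8\tan^2\theta_i\le\frac{16n}{\Lambda_i}.
\]
Also $\frac2{\kappa d(d-1)}\le64\Lambda/n^2$. So for large $C_2$ the second term of~\eqref{eq:budget} is at most the second term of~\eqref{eq:criterion}.

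Theorem~\ref{thm:walk} therefore applies. Its output $x$ satisfies
\[
\ip{v_i}{\frac x{\norm x}}\le\frac{(1+\kappa)(1-3\kappa)}{\sqrt{1-2\kappa}}\,c_i<c_i\qquad\text{for all }i.\qedhere
\]
\end{proof}

\subsection{Caps of Comparable Sizes}

\weightedThm*

\begin{proof}
Enlarge each cap with $s_i<\alpha/m$ until $s_i=\alpha/m$. An enlarged cap has the largest $\Lambda_i$ in the new family, so by Proposition~\ref{prop:cap}(a) it contributes at most $\alpha/m$ to the sum in the hypothesis. The other contributions do not increase. Thus, with $\Lambda=\max_i\Lambda_i$ for the new family,
\[
\sum_i\delta_i\frac\Lambda{\Lambda_i}\le2\alpha n\qquad\text{and}\qquad\Lambda\le1+\frac{nm^2}{\alpha^2}.
\]
Apply Lemma~\ref{lem:criterion} with $k=\lfloor\frac n{8\Lambda}\rfloor$ and $A=\{i:\Lambda_i<2\}$. Since $s_i^{-2}\le1+\Lambda/n$, we have $s_i^{-k}\le e^{1/16}$ for all $i$. For $i\in A$ we also have $s_i^{-1}\le2$, $\zeta_i\le3$ and
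\[
\frac1{k+1}\le\frac{8\Lambda}n\le\frac{16\Lambda}{n\Lambda_i}.
\]
Hence the left side of~\eqref{eq:criterion} is $O(\frac1n\sum_i\delta_i\Lambda/\Lambda_i)=O(\alpha)$. This is at most $\frac12$ when $\alpha$ is small enough.
\end{proof}

\discThm*

\begin{proof}
Take $C=2\ln(1/\alpha)$, and let $c$ be the claimed bound. Then
\[
s^{n-1}=\alpha\sqrt{L'}\,\frac nm\qquad\text{and}\qquad c^2\ge1-e^{-L'/n}\ge\frac{L'}{2n}.
\]
By Proposition~\ref{prop:cap}(b), $V_{n-1}(c)\le s^{n-1}/\sqrt{L'}=\alpha n/m$. Apply Theorem~\ref{thm:weighted} to the caps with poles $v_i$ and threshold $c$.

It remains to deduce~\eqref{eq:conj}. If $L\le n$, then
\[
c^2\le\frac{2L-\ln L+C}{n-1}=\frac{2L-\ln L+O(1)}{n},
\]
and~\eqref{eq:conj} follows from $\sqrt{1+z}\le1+z/2$. If $L>n$, then~\eqref{eq:conj} is trivial, because $\sqrt{2L/n}\,(1-\frac{\ln L}{4L})>1$.
\end{proof}

\subsection{Caps of Arbitrary Sizes}

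\arbitraryThm*

The idea is that a large cap of volume $\delta$ costs the walk about $2\delta$ dimensions, and each lost dimension multiplies the effective volume of a cap by $1/s_i$. For the smallest caps that matter, this factor is about $e^{L/n}$. So we can afford to lose about $n\ln L/L$ dimensions before a family of density roughly $n/L$ acts like one of density $n$. We prove the lower bound here and the upper bound in Section~\ref{sec:matching}.

\begin{proof}[Proof of the lower bound]
Suppose the density of the given caps is at most $\frac n{2L}(\ln L-4\ln\ln L)-2$. Throughout, $L\ge L_0$ is large. Set
\[
K=\frac nL(\ln L-3\ln\ln L),\qquad k=\lfloor K\rfloor-3 .
\]
The density is nonnegative, so $K>4$. Hence
\[
1\le k\le\frac{n\ln L}L\le\frac n8\qquad\text{and}\qquad n\ge\frac{4L}{\ln L}.
\]
Since $k>K-4$, the density is at most $\frac k2-\frac n{2L}\le\frac k2(1-\frac1{\ln L})$.

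\emph{Removing tiny caps.} Let $\ell_i=n\ln(1/s_i)$ and
\[
b=\frac n{n-1}(L+2\ln L)=L\left(1+O\left(\frac{\ln L}L\right)\right).
\]
Enlarge each cap with $\ell_i>b$ until $\ell_i=b$. By Proposition~\ref{prop:cap}(a), an enlarged cap has volume at most $e^{-L}/L^2$. So the density grows by at most $n/L^2\le K/L\le5k/L$. From now on $\ell_i\le b$ for all $i$, and
\begin{equation}\label{eq:density}
\sum_i\delta_i\le\frac k2\left(1-\frac1{\ln L}+\frac{10}L\right).
\end{equation}
The choice of $k$ gives
\begin{equation}\label{eq:exp}
e^{(k+3)b/n}\le e^{Kb/n}\le\frac{2L}{\ln^3L},\qquad\text{and hence}\qquad e^{2b/n}\le\sqrt L .
\end{equation}
From $\Lambda_i=1+n(e^{2\ell_i/n}-1)$ we get $2\ell_i\le\Lambda_i\le1+2\ell_ie^{2b/n}$. We apply Lemma~\ref{lem:criterion} with
\[
\Lambda=3be^{2b/n}=O(L^{3/2}),\qquad A=\{i:\ell_i\le L^{3/4}\},\qquad B=\{i:\ell_i>L^{3/4}\}.
\]

\emph{The large caps.} For $i\in A$ we have $\Lambda_i/\Lambda\le L^{-1/4}$, so $\zeta_i=O(L^{-1/4})$. Moreover
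\begin{equation}\label{eq:large}
s_i^{-k-1}\le\exp\bigl((k+1)L^{3/4}/n\bigr)\le\exp(L^{-1/4}\ln L)=1+O(L^{-1/5}).
\end{equation}
By~\eqref{eq:density}, the first term of~\eqref{eq:criterion} is at most
\[
1-\frac1{\ln L}+O(L^{-1/5}).
\]

\emph{The small caps.} For $i\in B$ we have $1/(\Lambda_is_i^k)\le e^{k\ell_i/n}/\ell_i$. The function $\ell\mapsto e^{k\ell/n}/\ell$ is convex, so on $[L^{3/4},b]$ it is largest at an endpoint. At the left endpoint it is at most $2L^{-3/4}$, by the estimate in~\eqref{eq:large}. Since $\sum_i\delta_i\le k\le n\ln L/L$, the second term of~\eqref{eq:criterion} is at most
\[
3C_2\,be^{2b/n}\cdot\frac{\ln L}L\cdot\max\left\{2L^{-3/4},\frac{e^{kb/n}}b\right\}.
\]
By~\eqref{eq:exp}, this is $O(L^{-1/4}\ln L+\ln^{-2}L)=O(\ln^{-2}L)$.

The two terms add up to at most $1-\frac1{2\ln L}\le1-\frac1{8\Lambda}$. Lemma~\ref{lem:criterion} now finds a point outside the enlarged caps, and so outside the original ones.
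\end{proof}

\subsection{Matching Bounds}\label{sec:matching}

We use Theorem~\ref{thm:bw} in the following way. If $\sin^2\theta=e^{-w/d}$ with $w\ge1$, then
\begin{equation}\label{eq:bw-range}
\frac1{d+1}<\cos^2\theta\le\frac{\min\{w,d\}}d ,
\end{equation}
and in particular the theorem applies.

The upper bound in Theorem~\ref{thm:arbitrary} reverses the accounting of the lower bound. We spend volume about $\frac12$ for each dimension removed, and then cover the remaining subsphere with small caps.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:arbitrary}]
Let
\[
k=\left\lceil\frac nL(\ln L+2\ln\ln L)\right\rceil,\qquad d=n-1-k .
\]
For large $L$ and $n\ge8$ we have $1\le k\le n/4$, so $d\ge5$. Fix a $k$-dimensional subspace $W\subset\R^n$, and let $S=S^{n-1}\cap W^\perp$, a copy of $S^d$.

Choose $\theta$ with $\sin^d\theta=Le^{-L}$. By~\eqref{eq:bw-range}, $d\cos^2\theta\le2L$. Theorem~\ref{thm:bw} covers $S$ by $N$ caps of radius $\theta$, where
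\[
N\le C_0\,d^{3/2}\,\frac{\cos\theta}{\sin^d\theta}\,\ln(1+2L)\le C_0\,\frac{\sqrt{2L}\,\ln(1+2L)}{L}\,m\le\frac m2 .
\]
Consider the caps of $S^{n-1}$ with the same poles and the same radius. By Proposition~\ref{prop:cap}(b), their total volume is at most $C_0\,n\ln(1+2L)\sin^k\theta$. Also
\[
\sin^k\theta\le\exp\left(-\frac kn(L-\ln L)\right)=O\left(\frac1{L\ln^2L}\right).
\]
So their total volume is $O(\frac n{L\ln L})$. Enlarge them slightly, at most doubling their volume. They now cover an open neighborhood $U$ of $S$ in $S^{n-1}$.

Let $u_0,\dots,u_k$ be the vertices of a regular simplex inscribed in the unit sphere of $W$. The function $\max_j\ip{u_j}{x}$ is positive for $x\notin W^\perp$. On the compact set $S^{n-1}\setminus U$ it is therefore bounded below by a positive number. So this set is covered by $k+1$ caps with poles $u_j$, each smaller than a hemisphere.

We have used $N+k+1\le m$ caps, and their density is at most
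\[
\frac{k+1}2+O\left(\frac n{L\ln L}\right)\le\frac n{2L}(\ln L+3\ln\ln L)+1.\qedhere
\]
\end{proof}

\matchProp*

\begin{proof}
Let $d=n-1$ and $w=2L-\ln L'-2\ln\ln L'-C'$, and choose $\theta$ with $\sin^2\theta=e^{-w/d}$. For large $L$ we have $w\ge1$, and~\eqref{eq:bw-range} gives $d\cos^2\theta\le2L'$. By Theorem~\ref{thm:bw}, the sphere is covered by at most
\[
C_0\,n\sqrt{2L'}\,\ln(1+2L')\,e^{w/2}=O(e^{-C'/2}m)
\]
caps of radius $\theta$. This is at most $m$ if $C'$ is large. Their poles, repeated if necessary, form an instance of value at least $\cos\theta$.
\end{proof}

\subsection{Generating Sphere Packings}

Following~\cite{JM20}, we can run the algorithm repeatedly to build a spherical code.

\begin{corollary}
Let $n\ge4$, and let $\delta$ be the volume of a cap of radius $\theta$ on $S^{n-1}$. A deterministic algorithm outputs, in time $\poly(n,1/\delta)$, more than $\alpha n/\delta$ unit vectors whose pairwise angles exceed $\theta$.
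\end{corollary}

\begin{proof}
Start from any unit vector. While there are at most $\alpha n/\delta$ vectors, apply Theorem~\ref{thm:weighted} to the caps of radius $\theta$ around them and add the output.
\end{proof}

For fixed $\theta$, the existence of codes of size $\Omega(n/\delta)$ was proved by Jenssen, Joos and Perkins~\cite{JJP18}, and a further factor of $\ln n$ was gained in~\cite{CJMS23}. The point of the corollary is that the construction is deterministic, takes time polynomial in the size of its output, and works for every $\theta<\pi/2$.

\section{Further Questions}\label{sec:questions}

\begin{itemize}
\item The main problem we leave open is the order of the thinnest covering by equal caps. It is also the source of the gap between Theorem~\ref{thm:disc} and Proposition~\ref{prop:match}.

\begin{question}
Does every covering of $S^{n-1}$ by caps of radius $\theta$ have density $\Omega(n\ln(2+n\cos^2\theta))$?
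\end{question}

We were unable to prove or disprove this, and we doubt that a walk like ours can prove it. For random poles and $L$ a large constant, uncovered points exist up to density of order $n\ln L$, while the linear programming algorithm analyzed in~\cite{MZZ21} is only known to reach density of order $n$. An efficient algorithm answering the question would close this gap on random instances as well.

\item We have not optimized the constant $\alpha$. In particular, our proof does not give the exact simplex bound conjectured in~\cite[Conjecture 6.7.3]{Bor04}. It would be interesting to know whether an efficient algorithm can match, on every input, the threshold of Lipschitz algorithms for random inputs~\cite{HSS26}.

\item Our time step is very small and the running time is a polynomial of high degree. Can the guarantee of Theorem~\ref{thm:disc} be achieved in time nearly linear in $mn$?
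\end{itemize}

\appendix
\section{Proofs of the Auxiliary Propositions}\label{app}

\capProp*

\begin{proof}
We have $V_d(c)=\omega_d\int_c^1(1-u^2)^{d/2-1}\,du$. The normalizing constant obeys the Wallis bounds $\sqrt{(d-1)/2\pi}\le\omega_d\le\sqrt{d/2\pi}$. Since $V_d(0)=\frac12$ and the integrand is at most $1$, the first inequality in (b) follows. Substituting $1-u^2=s^2e^{-2w/d}$ gives
\begin{equation}\label{eq:cap-formula}
V_d(c)=\frac{\omega_d}{d}\,s^d\int_0^\infty\frac{e^{-w}\,dw}{\sqrt{1-s^2e^{-2w/d}}}.
\end{equation}
The square root increases with $c$ and is at least $c$. This proves (a) and the rest of (b).

For (c), put $c'=(1-\beta)c$ and $s'=\sqrt{1-c'^2}$. We compare~\eqref{eq:cap-formula} for $(d,c')$ and for $(n-1,c)$, one factor at a time. The prefactors satisfy
\[
\frac{\omega_d/d}{\omega_{n-1}/(n-1)}\le\frac{n-1}{\sqrt{d(n-2)}}\le\frac nd ,
\]
since $d(n-1)^2\le(n-1)^3\le n^2(n-2)$ for $n\ge3$. Next, $s'^2\le s^2(1+2\beta c^2/s^2)$, so $s'^d\le s^de^{\beta nc^2/s^2}$. Finally,
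\begin{align*}
1-s'^2e^{-2w/d}&=(1-e^{-2w/d})+c'^2e^{-2w/d}\\
&\ge(1-\beta)^2\bigl(1-s^2e^{-2w/d}\bigr)\ge(1-\beta)^2\bigl(1-s^2e^{-2w/(n-1)}\bigr),
\end{align*}
so the integral grows by a factor of at most $1/(1-\beta)$.
\end{proof}

\chiProp*

\begin{proof}
Let $G_a$ denote a Gamma variable of shape $a$. The noncentral chi-square distribution is a Poisson mixture of central ones:
\[
F(\mu,\xi)=\sum_{j\ge0}e^{-\mu}\frac{\mu^j}{j!}\Pr[G_{\nu+j}\le\xi].
\]
Differentiating a Poisson mixture in $\mu$ replaces the mixed sequence by its forward difference. This proves (a).

For integers $l\ge-1$ define
\[
f_l=e^{-\mu-\xi}\sum_{j\ge0}\frac{\mu^j}{j!}\cdot\frac{\xi^{\nu+l+j}}{\Gamma(\nu+l+j+1)}>0 .
\]
Since $\Pr[G_a\le\xi]-\Pr[G_{a+1}\le\xi]=e^{-\xi}\xi^a/\Gamma(a+1)$, we have
\[
F=\sum_{l\ge0}f_l,\qquad F_\mu=-f_0,\qquad F_{\mu\mu}=f_0-f_1,\qquad F_\xi=f_{-1}.
\]
Writing $1/\Gamma(\nu+j)=(\nu+j)/\Gamma(\nu+j+1)$ in the series for $f_{-1}$ gives
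\begin{equation}\label{eq:rec}
\xi f_{-1}=\nu f_0+\mu f_1,
\end{equation}
which is (b).

The sequences $(\mu^j/j!)_{j\ge0}$ and $(\xi^{\nu+j}/\Gamma(\nu+j+1))_{j\ge-1}$ are log-concave and have no internal zeros. Up to a constant factor, $(f_l)$ is the convolution of the second with the reflection of the first, so it is log-concave too. Thus the ratios $R=f_0/f_{-1}$ and $R'=f_1/f_0$ satisfy $R\ge R'$. In terms of them,~\eqref{eq:rec} reads
\[
\xi=R(\nu+\mu R').
\]
If $R'>1$, then $R>1$ and so $\xi>\nu+\mu$. Hence $\xi\le\nu+\mu$ implies $F_{\mu\mu}=f_0-f_1\ge0$.

If $R<1$, then $R'<1$ and so $\xi<\nu+\mu$. Hence $R\ge1$ on the line $\xi=\nu+\mu$, and along this line
\[
\frac{d}{d\mu}F(\mu,\mu+\nu)=f_{-1}-f_0\le0 .
\]
As $\mu\to\infty$,
\[
F(\mu,\mu+\nu)=\Pr\left[\sqrt{2\mu}\,g_1+\tfrac12\norm g^2\le\nu\right]\to\tfrac12 .
\]
So $F\ge\frac12$ on the whole line. Since $F$ increases with $\xi$, the same holds for all $\xi\ge\mu+\nu$.
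\end{proof}

\end{document}
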